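\documentclass[runningheads]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hypertexnames=false]{hyperref}
\usepackage{cleveref}

\renewcommand{\paragraph}[1]{\smallskip\noindent\textbf{#1}~~}
\newcommand{\code}[1]{{\normalfont\texttt{#1}}}
\newcommand{\cls}{\code{class}}
\newcommand{\res}{\code{res}}
\newcommand{\bck}{\code{bck}}
\newcommand{\suc}{\code{succ}}
\newcommand{\parent}{\code{parent}}
\newcommand{\rank}{\code{rank}}
\newcommand{\nil}{\code{nil}}
\newcommand{\Pending}{\code{Pending}}

\begin{document}

\title{Incremental Dead State Detection\\ without Dynamic Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Incremental Dead State Detection without Dynamic Trees}
\institute{}
\maketitle

\begin{abstract}
A verification tool that explores a transition system lazily needs to know when a state can no longer reach an accepting state.
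Stanford and Veanes modeled this task with \emph{guided incremental digraphs} (GIDs) and solved it in $O(\log m)$ amortized time per update for $m$ updates.
Their proof is a reduction to connectivity in dynamic forests, which they solve with Euler Tour Trees.

\medskip

We give an elementary, self-contained proof of their theorem.
In place of Euler Tour Trees, we use one integer per node and a five-line loop, whose analysis consists of two inequalities.
The algorithm is deterministic and needs only arrays and linked lists.
It takes $O(m + n \log n)$ total time on $n$ states, which also sharpens the original $O(m \log m)$ bound.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many decision procedures search a graph that is too large to build in full.
They expand a few states at a time, and they benefit from recognizing two kinds of states early.
A state is \emph{live} once a path from it to a terminal (accepting) state has been found.
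It is \emph{dead} once no further exploration could produce such a path.

\paragraph{Motivating applications.}
The problem comes from derivative-based regex solving in SMT~\cite{SVB21}.
There the states are regexes, the edges lead to their derivatives, and a dead state is a regex that has been shown to match no string.
The solver decides what to expand next, so the classification must work for any order of exploration.

\paragraph{Prior work.}
Stanford and Veanes~\cite{SV23} formalized this setting as a \emph{guided incremental digraph} (GID), in which a state is declared \emph{closed} after its last outgoing edge has arrived.
Their main theorem is that live and dead states can be reported online in $O(\log m)$ amortized time per update.

Their proof has two layers.
The first is a \emph{first-cut} algorithm, whose idea they attribute to Yu Chen.
It keeps a forest of paths that lead to unfinished states, and it contracts the cycles that it finds.
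Its one expensive operation is the \emph{cycle test}: does a given edge out of a root lead back into that root's tree?
The second layer answers this test with Euler Tour Trees~\cite{HK99}, which in turn rest on balanced search trees with split and join.
Since Euler Tour Trees do not support contraction, they are run on a second, uncontracted forest, and further invariants tie the two forests together.
This layer is heavy: the Euler Tour Trees alone take 1510 lines in the authors' implementation.
They also give a lighter, lazy algorithm, but prove no time bound for it.
We know of no earlier proof of the logarithmic bound that avoids dynamic trees.

\paragraph{This paper.}
We keep the first layer and replace the second.
The starting point is that the forest need not be fully dynamic.
If live states are handled separately, then a tree is split only when its \emph{root} is deleted, so the subtree of a surviving node never loses a state.

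We therefore give each node a \emph{rank}.
Ranks do not decrease toward the root, and a node of rank $t$ has at least $2^t$ states in its subtree.
To test an edge out of a root of rank $r$, we walk up from its target and give up at the first rank above $r$.
If the walk returns to the root, then the nodes it passed are contracted, which pays for the walk.
Otherwise the edge is added to the forest.
Each node that was passed had rank at most $r$ and now gains at least $2^r$ states, so its rank can be raised.
This can happen only $\log_2 n$ times per node.

\paragraph{Contributions.}
This paper provides:
\begin{itemize}
\item A proof of the main theorem of~\cite{SV23} (Theorems~2 and~3 of the extended version) from first principles.
It uses no dynamic trees, no balanced search trees, and no path compression, and it assumes no result from~\cite{SV23} or elsewhere. (\Cref{sec:algorithms})
\item The sharper total bound $O(m + n \log n)$, which is linear once $m \ge n \log n$. (\Cref{thm:time})
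\end{itemize}
\Cref{sec:gid} states the problem.
\Cref{sec:rw} traces the origins of the rank argument, and \Cref{sec:conclusion} concludes.

\section{Guided Incremental Digraphs}
\label{sec:gid}

\subsection{Problem Statement}

The two definitions below are those of~\cite{SV23}.

\begin{definition}
A \emph{GID} is a sequence of updates of three kinds:
$\code{E}(u,v)$ adds an edge from $u$ to $v$,
$\code{T}(u)$ makes $u$ \emph{terminal}, and
$\code{C}(u)$ makes $u$ \emph{closed}.
It is \emph{valid} if $\code{C}(u)$ is never followed by $\code{T}(u)$ or by any $\code{E}(u,v)$.
A state is \emph{live} if it can reach a terminal state.
It is \emph{dead} if it is live in no valid GID that has the current one as a prefix.
\end{definition}

\begin{definition}
The \emph{state classification problem} is to read a valid GID one update at a time, and to output $\code{Live}(u)$ or $\code{Dead}(u)$ at the first update after which $u$ is live or dead, respectively.
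\end{definition}

Every state reaches itself.
We write $m$ for the number of updates and $n \le 2m$ for the number of states; neither is known in advance.
As in~\cite{SV23}, states are array indices, so the data of a state can be looked up in constant time.

Call a state \emph{sealed} if it is closed and not terminal.
A state $u$ becomes sealed at the first $\code{C}(u)$, unless it is terminal, and by validity it stays sealed.

\begin{proposition}
\label{prop:dead}
A state is dead if and only if every state it reaches is sealed.
\end{proposition}

\begin{proof}
Suppose that $u$ reaches an unsealed state $v$.
Either $v$ is terminal, or $v$ is not closed and we may append $\code{T}(v)$.
In both cases $u$ is not dead.
Conversely, if $u$ reaches only sealed states, then no later update gives any of them a new outgoing edge or makes it terminal, so $u$ never becomes live.
\qed
\end{proof}

\subsection{Existing Approaches}
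\label{subsec:live}

Live states are found by the usual backward search, as in~\cite{SV23}.
We \emph{visit} $u$ on the update $\code{T}(u)$, and on an update $\code{E}(u,v)$ if $v$ has already been visited.
The first visit to $u$ outputs $\code{Live}(u)$ and visits the source of every edge into $u$; later visits do nothing.
Only live states are visited.
After each update, the visited set contains the terminal states and is closed under predecessors, so it is exactly the live set.
Each edge causes at most one visit, so the total time is $O(m)$.

Unlike~\cite{SV23}, we run this search on its own.
The algorithms below detect only dead states, and never ask whether a state is live.
This matters because removing live states from the forest would make subtrees shrink.

\section{Algorithms}
\label{sec:algorithms}

\Cref{alg:first} is the first-cut algorithm of~\cite{SV23}, with liveness removed and with a work list in place of recursion.
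We prove it correct to keep the paper self-contained.
\Cref{alg:log} is the new part, and changes only the cycle test.

Both algorithms \emph{mark} a state when they report it dead.
The unmarked states are partitioned into \emph{classes}, and $\cls(v)$ is the class of $v$.
Each state $v$ has a list $\bck(v)$ of its incoming edges.
Each class $X$ has a list $\res(X)$ of \emph{reserve} edges, which have not been tried yet, and a \emph{successor} edge $\suc(X)$, which may be $\nil$.
If $\suc(X) = (u,v)$, then $\parent(X)$ stands for $\cls(v)$.
If $\suc(X) = \nil$, then $\parent(X) = \nil$ and $X$ is a \emph{root}.

When a state first appears, it forms a root class by itself, with empty edge lists.
No other classes are ever created.
A class $Y$ can \emph{absorb} a class $X$: it takes over the states and reserve edges of $X$, and $X$ ceases to exist.
A marked state keeps pointing to its deleted class, whose successor remains $\nil$.

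\subsection{First-Cut Algorithm}
\label{subsec:first}

By \Cref{prop:dead}, a path to an unsealed state certifies that a state is not dead.
The successor edges supply such paths as long as every root is unsealed.
When a state $s$ becomes sealed, we call \textsc{OnSealed}$(s)$ to restore this property.
Each update $\code{E}(u,v)$ calls \textsc{OnEdge}$(u,v)$, and the remaining updates only record their label.
We refer to an iteration of the main loop of \textsc{OnSealed} as a \emph{step}.
There are four kinds of step, named in the comments of \Cref{alg:first}.

\begin{algorithm}[t]
\small
\caption{First-cut algorithm, adapted from~\cite{SV23}.}
\label{alg:first}
\begin{algorithmic}[1]
\Procedure{OnEdge}{$u, v$}
  \State append $(u,v)$ to $\res(\cls(u))$ and to $\bck(v)$
\EndProcedure
\Procedure{OnSealed}{$s$}
  \State $\Pending \gets [\cls(s)]$
  \While{$\Pending$ is nonempty}
    \State pop $Y$ from $\Pending$
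    \If{$\res(Y)$ is nonempty}
      \State pop $(u,v)$ from $\res(Y)$
      \If{$v$ is marked} \Comment{skip}
        \State push $Y$ to $\Pending$
      \ElsIf{\textsc{CheckCycle}$(Y, \cls(v))$} \Comment{merge}
        \State absorb into $Y$ all other classes on the parent path from $\cls(v)$ to $Y$
        \State push $Y$ to $\Pending$
      \Else \Comment{link}
        \State $\suc(Y) \gets (u,v)$
      \EndIf
    \Else \Comment{delete}
      \ForAll{$v$ in $Y$}
        \State mark $v$; \textbf{output} $\code{Dead}(v)$
        \ForAll{$(u,v)$ in $\bck(v)$}
          \If{$\suc(\cls(u)) = (u,v)$}
            \State $\suc(\cls(u)) \gets \nil$; push $\cls(u)$ to $\Pending$
          \EndIf
        \EndFor
      \EndFor
    \EndIf
  \EndWhile
\EndProcedure
\Procedure{CheckCycle}{$Y, X$}
  \State \Return whether following parents from $X$ leads to $Y$ (true if $X = Y$)
\EndProcedure
\end{algorithmic}
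\end{algorithm}

\paragraph{Invariants.}
The following hold between updates and between steps.
\begin{itemize}
\item \emph{Forest:} The parent pointers form a forest on the classes.
Each unsealed state is a root class by itself.
$\Pending$ lists exactly the other roots, once each.
\item \emph{Classes:} Any two states in the same class can reach each other.
\item \emph{Edges:} The reserve and successor edges of $X$ are edges of the GID that start in $X$.
Every other edge that starts in $X$ ends in $X$ or at a marked state.
\item \emph{Marks:} Every marked state is dead.
\end{itemize}

\begin{theorem}
\label{thm:first}
\Cref{alg:first} is correct: after each update, the marked states are exactly the dead states.
\end{theorem}

\begin{proof}
Dead states stay dead, and new states satisfy the invariants.
A new edge starts at an unsealed state and goes on the reserve list of its class.
A newly sealed state is a root and goes on $\Pending$.
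It remains to check the four steps.
\begin{itemize}
\item \emph{Skip.} The discarded edge ends at a marked state.
\item \emph{Merge.} The edge $(u,v)$ and the successor edges on the path form a cycle of classes, so all states of these classes reach each other.
These are the only edges discarded, and they now end inside $Y$.
Contracting a path into its root leaves a forest with the same roots.
\item \emph{Link.} The root $Y$ is attached to a different tree and leaves $\Pending$.
The popped edge is kept as its successor.
\item \emph{Delete.} The states of $Y$ are sealed, because $Y$ was pending.
As $Y$ has no reserve or successor edge, every edge leaving it ends at a marked, hence dead, state.
By \Cref{prop:dead}, the states of $Y$ are dead.
The loops turn exactly the children of $Y$ into pending roots, and the successor edges that they discard now end at marked states.
\end{itemize}
Each step uses up a reserve edge or deletes a class, so there are at most $m + n$ steps in the whole run.
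In particular, every update ends with $\Pending$ empty, and then every root is an unsealed state.
Any unmarked state reaches the root of its tree, by moving within classes and along successor edges, so it is not dead.
\qed
\end{proof}

\paragraph{Complexity.}
Outside \textsc{CheckCycle}, the total time is $O(m + n \log n)$.
There are at most $m+n$ steps, and each state is marked, and has its $\bck$ list scanned, at most once.
Only absorption needs a comment.
We store a class as a record that includes its cardinality and a linked list of its states, and $\cls(v)$ points to this record.
A merge first lists the classes on its path.
To absorb $X$ into $Y$, we concatenate their lists in constant time, reuse the record of the larger class for $Y$, and redirect the $\cls$ pointers of the smaller.
Each time a state is redirected, its class at least doubles, so there are at most $n \log_2 n$ redirections.

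\subsection{Logarithmic Algorithm}
\label{subsec:log}

Walking all the way to the root in every cycle test can take quadratic time in total.
\Cref{alg:log} cuts the walk short.
Each class $X$ has an integer $\rank(X)$, initially $0$, and keeps its rank when it absorbs another class.
Ranks change only when the walk \emph{promotes} a class.

\begin{algorithm}[t]
\small
\caption{Logarithmic algorithm: \Cref{alg:first} with a new cycle test.}
\label{alg:log}
\begin{algorithmic}[1]
\Procedure{CheckCycle}{$Y, X$}
  \While{$X \ne \nil$ and $\rank(X) \le \rank(Y)$}
    \State \textbf{if} $X = Y$ \textbf{then} \Return \code{true}
    \State $\rank(X) \gets \max(\rank(X) + 1,\ \rank(Y))$ \Comment{promote $X$}
    \State $X \gets \parent(X)$
  \EndWhile
  \State \Return \code{false}
\EndProcedure
\end{algorithmic}
\end{algorithm}

For example, suppose that $Y$ has rank $2$ and that the ranks from $X$ up to its root are $0,1,2,2,3,5$.
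The walk promotes four classes, stops at the fifth, and returns \code{false}.
The ranks are then $2,2,3,3,3,5$.

\paragraph{Invariants.}
Let the \emph{weight} $w(X)$ be the total number of states in $X$ and in the classes below it in the forest.
Weights appear only in the analysis.
We show that two inequalities hold between steps.
\begin{itemize}
\item \emph{Order:} $\rank(X) \le \rank(\parent(X))$ for every class $X$ that is not a root.
\item \emph{Weight:} $2^{\rank(X)} \le w(X)$ for every class $X$.
\end{itemize}
Both hold for a new class.
The first gives correctness, and the second gives the running time.

\begin{theorem}
\label{thm:correct}
\Cref{alg:log} is correct.
\end{theorem}

\begin{proof}
By \Cref{thm:first}, it is enough to show that the new cycle test always agrees with the old one.
Assume that \emph{order} holds when the test is called.
If $X$ is in the tree of $Y$, then no rank on the path from $X$ to $Y$ exceeds $\rank(Y)$, so the walk reaches $Y$ and returns \code{true}.
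Otherwise it cannot reach $Y$, and returns \code{false}.

We now check that the step preserves \emph{order}.
Skip and delete change no rank and add no parent pointer.
In a merge, every promoted class is absorbed.
The children of the enlarged $Y$ were already below $Y$, so their ranks are at most $\rank(Y)$.

In a link, let $r = \rank(Y)$, and let $X_1, \ldots, X_k$ be the promoted classes in order, where $k \ge 0$.
Their old ranks are nondecreasing and at most $r$.
The map $t \mapsto \max(t+1, r)$ is monotone, so their new ranks are nondecreasing and lie in $\{r, r+1\}$.
If the walk stopped at a class $Z$, then $\rank(Z) \ge r+1$.
Thus \emph{order} holds along the new path $Y, X_1, \ldots, X_k, Z$, where $Z$ is omitted if the walk stopped at $\nil$.
Every other parent pointer leaves a class whose rank is unchanged, and no rank has decreased.
\qed
\end{proof}

\begin{theorem}
\label{thm:time}
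\Cref{alg:log}, together with the search of \Cref{subsec:live}, solves the state classification problem in $O(m + n \log n)$ total time and $O(m)$ space.
In particular, it takes $O(\log m)$ amortized time per update.
\end{theorem}

\begin{proof}
We first prove \emph{weight}.
No step lowers the weight of a class that survives it.
Indeed, a deleted class is a root, so it is below no other class.
The only surviving class above an absorbed class is $Y$, which receives its states.
A link only adds weight, and a skip leaves the forest alone.

A class survives a promotion only in a link.
Suppose that it had rank $t$, and let $r = \rank(Y) \ge t$.
Its subtree gains the whole tree of $Y$, which was disjoint from it.
Its new weight is therefore at least
\[
2^t + 2^r \;\ge\; 2^{\max(t+1,\,r)},
\]
which is what its new rank requires.

It follows that all ranks are at most $\log_2 n$ at the start of every step.
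A step promotes a class at most once, and a promotion raises its rank.
So each of the $n$ classes is promoted at most $1 + \log_2 n$ times.
There are at most $m$ cycle tests, and each takes constant time plus constant time per promotion, for a total of $O(m + n \log n)$.
All other work was bounded in \Cref{subsec:live,subsec:first}.
We store $O(1)$ words per state and per edge.
\qed
\end{proof}

A state with no incident edge takes part in no cycle test or merge.
The term $n \log n$ therefore needs to count only the endpoints of edges.
So the bound also holds in the per-edge form of~\cite{SV23}: $e$ edges cost $O(\log e)$ amortized time each, and every other update adds $O(1)$.

\section{Related Work}
\label{sec:rw}

\paragraph{Online graph algorithms.}
The idea of paying for a search by raising the labels that it passes comes from Bender, Fineman, Gilbert, and Tarjan~\cite{BFGT16}.
Their \emph{levels} do not decrease along edges, and a high level certifies that a large part of the graph reaches a vertex.
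For sparse graphs, they combine a forward search with a bounded backward search, using $O(\sqrt{m})$ levels and $O(m^{3/2})$ total time.
Cohen, Fiat, Kaplan, and Roditty~\cite{CFKR13} prune similar searches with randomized labels.
Our ranks are levels in the sense of~\cite{BFGT16}.
In a forest, however, the two sides of a new link are disjoint, so a tie in rank already certifies twice the weight.
This removes the backward search and leaves only logarithmically many levels.

\paragraph{Ranks in trees.}
The invariant $2^{\rank(X)} \le w(X)$, with an increment on ties, is familiar from union by rank~\cite{TvL84}.
There a link joins two roots, and the algorithm chooses its direction.
Here the input chooses the direction, and the target may be deep in its tree.
Closest to our analysis are the mergeable trees of Georgiadis, Kaplan, Shafrir, Tarjan, and Werneck~\cite{GKSTW11}, which build on Sleator and Tarjan~\cite{ST83}.
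For forests without cuts, they define the rank of a node as the rounded-down logarithm of its subtree size, and charge work to the $O(n \log n)$ rank increases.
They keep these ranks exact, which requires tracking sizes and a partition into paths of equal rank.
Our ranks are only lower bounds, and we need neither, because the cycle test never has to find the root of another tree.

\paragraph{Contracting cycles.}
The successor forest and the reserve edges are from~\cite{SV23}.
Contracting cycles and deleting sinks is also the basis of path-based algorithms for strong components~\cite{Gabow00}.
Relabeling the smaller of two sets is a textbook technique~\cite{AHU74}.

\section{Conclusion}
\label{sec:conclusion}

Dead states in a GID can be detected in logarithmic amortized time by following parent pointers, provided that the walk stops at the first larger rank and promotes the classes that it passes.
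We have not implemented the algorithm, and it would be useful to compare it with the lazy algorithm of~\cite{SV23} on their benchmarks.
We leave open whether the $n \log n$ term can be reduced.

\end{document}
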